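# Wide subcategories, silting and universal localisation over arbitrary finite-dimensional algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marks and Šťovíček matched silting modules, torsion classes, wide subcategories, ring epimorphisms and universal localisations over representation-finite algebras. They conjectured that, over any finite-dimensional algebra, every functorially finite wide subcategory comes from a universal localisation. We show that this holds for a given subcategory exactly when its simple objects are stable for a common weight. The conjecture fails for an 8-dimensional gentle algebra. It becomes true for every algebra if one may invert a map between countably generated projectives, and this map can be chosen partial silting. This extends the Marks–Šťovíček correspondence to all finite-dimensional algebras.

## 1. Introduction

Modules are left modules. Unless stated otherwise, $A$ is a finite-dimensional algebra over an algebraically closed field $k$.

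A ring epimorphism $A\to B$ is *pseudoflat* if $\operatorname{Tor}_1^A(B,B)=0$. We consider ring epimorphisms up to isomorphism under $A$, and regard $\operatorname{Mod}B$ as a full subcategory of $\operatorname{Mod}A$.

A *complex* always means a map $\sigma:P\to Q$ of projective modules, placed in degrees $-1,0$. It is *finite* if $P$ and $Q$ are finitely generated. Put
$$\mathcal D_\sigma=\{X:\operatorname{Hom}(\sigma,X)\text{ is surjective}\},\qquad \sigma^\perp=\{X:\operatorname{Hom}(\sigma,X)\text{ is bijective}\}.$$
Following [AMV1], $\sigma$ is *partial silting* if $\mathcal D_\sigma$ is closed under direct sums and contains $\operatorname{Coker}\sigma$. For finite $\sigma$ this means $\operatorname{Hom}_{D(A)}(\sigma,\sigma[1])=0$. Two partial silting complexes are *equivalent* if $\operatorname{Add}\sigma=\operatorname{Add}\sigma'$ in $D(A)$.

If a ring epimorphism $A\to B$ satisfies $\operatorname{Mod}B=\sigma^\perp$, we write $B=A_\sigma$ and call it the *localisation at $\sigma$*. It is then initial among the ring maps $A\to C$ for which $C\otimes_A\sigma$ is invertible. The term *universal localisation* is reserved for localisation at a set of finite complexes [Sch].

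For a wide subcategory $\mathcal W\subseteq\operatorname{mod}A$, let $\mathcal T_{\mathcal W}$ be the smallest torsion class containing it. For a torsion class $\mathcal T\subseteq\operatorname{mod}A$, put
$$\alpha(\mathcal T)=\{X\in\mathcal T:\ker g\in\mathcal T\text{ for all }g:Y\to X\text{ with }Y\in\mathcal T\}.$$

### Previously known results

Marks and Šťovíček [MS, Theorem 3.10] proved that $\alpha$ is a bijection from functorially finite torsion classes onto those functorially finite wide subcategories $\mathcal W$ **for which $\mathcal T_{\mathcal W}$ is functorially finite**. Under this hypothesis, $\mathcal W=\operatorname{mod}A_\sigma$ for a finite partial silting complex $\sigma$ [MS, Proposition 4.4].

For representation-finite $A$, they deduced bijections between basic silting modules, torsion classes, wide subcategories, pseudoflat epimorphisms and universal localisations [MS, Theorem 4.5]. In [MS, §4] they conjectured that all functorially finite wide subcategories come from universal localisations. They also noted that a general version of their Theorem 4.5 needs different techniques.

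The strongest related results that I know are the following.

- Angeleri Hügel, Marks and Vitória extended the bijections to $\tau$-tilting finite algebras [AMV3]. These are the only algebras all of whose wide subcategories are functorially finite [NI].
- Over hereditary rings, pseudoflat epimorphisms are universal localisations [KS] and correspond to minimal silting modules [AMV2].
- Every universal localisation is the localisation at a possibly infinite partial silting complex [MS2, Theorem 6.7].
- The wide subcategories given by finite partial silting complexes are categories of semistable modules [Y, BST]. They are exactly the Serre subcategories of the categories $\alpha(\mathcal T)$ with $\mathcal T$ functorially finite [BH].
- The hypothesis on $\mathcal T_{\mathcal W}$ is not automatic, by an example of Asai [MS, Example 4.7].

### New results

The first theorem removes the hypothesis on $\mathcal T_{\mathcal W}$, and holds over any ring.

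**Theorem A.** *Let $A$ be any ring and $A\to B$ a pseudoflat epimorphism such that $B$ is finitely presented as a right $A$-module. Then $B=A_\sigma$ for a partial silting complex $\sigma$ of countably generated free modules.*

For finite-dimensional algebras we classify all the partial silting complexes that can occur.

**Theorem B.** *The assignment*
$$\sigma\longmapsto(\mathcal T,\mathcal W)=(\mathcal D_\sigma\cap\operatorname{mod}A,\ \sigma^\perp\cap\operatorname{mod}A)$$
*is a bijection between*

- *equivalence classes of partial silting complexes with $\dim_kA_\sigma<\infty$, and*
- *pairs $(\mathcal T,\mathcal W)$, where $\mathcal T$ is any torsion class in $\operatorname{mod}A$, and $\mathcal W$ is a Serre subcategory of $\alpha(\mathcal T)$ that is functorially finite in $\operatorname{mod}A$.*

*The complex $\sigma$ is equivalent to a finite one if and only if $\mathcal T$ is functorially finite.*

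Call a partial silting complex $\sigma$ *reduced* if $\mathcal D_\sigma\subseteq\mathcal D_{\sigma'}$ for every partial silting $\sigma'$ with $\sigma'^\perp=\sigma^\perp$.

**Corollary.** *For every finite-dimensional algebra $A$ there are bijections between:*

1. *equivalence classes of reduced partial silting complexes with $\dim_kA_\sigma<\infty$;*
2. *torsion classes generated by a functorially finite wide subcategory;*
3. *functorially finite wide subcategories of $\operatorname{mod}A$;*
4. *pseudoflat epimorphisms $A\to B$ with $\dim_kB<\infty$;*
5. *finite-dimensional localisations of $A$ at a countably generated partial silting complex.*

The bijection of [MS, Theorem 3.10] is the part of this correspondence given by finite complexes in (1). For representation-finite algebras that part is everything, and one obtains the bijections of [MS, Theorem 4.5].

Next we determine exactly when finite complexes suffice. A *weight* is a homomorphism $\theta:K_0(\operatorname{mod}A)\to\mathbb Z$. Following King [Ki], a module $M$ is *$\theta$-semistable* if $\theta(M)=0$ and $\theta(Y)\le0$ for all submodules $Y$. It is *$\theta$-stable* if moreover $M\neq0$ and $\theta(Y)<0$ whenever $0\ne Y\subsetneq M$. Let $\mathcal W_\theta$ be the category of $\theta$-semistable modules.

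**Theorem C.** *Let $A\to B$ be a pseudoflat epimorphism with $\dim_kB<\infty$, and let $\mathcal W=\operatorname{mod}B$.*

*(1) The following are equivalent.*

- *(a) $A\to B$ is a universal localisation.*
- *(b) $B=A_\sigma$ for a single finite complex $\sigma$.*
- *(c) There is a weight $\theta$ for which all simple $B$-modules are $\theta$-stable $A$-modules.*
- *(d) If $Y$ is an $A$-submodule of an object of $\mathcal W$, and its dimension vector lies in the $\mathbb Q$-span of the dimension vectors of objects of $\mathcal W$, then $Y\in\mathcal W$.*

*(2) One has $B=A_\sigma$ for a finite partial silting complex $\sigma$ if and only if $\mathcal W=\mathcal W_\theta$ for some weight $\theta$.*

In (2), the "only if" direction is due to [Y, BST], and the case $\mathcal W=0$ to Asai [As, Theorem 3.17].

Theorem 5.3 classifies, more generally, all universal localisations $R$ of $A$ with $\dim_k R/\operatorname{rad}R<\infty$. Some finiteness restriction is to be expected, since every finitely presented algebra is Morita equivalent to a universal localisation of a finite-dimensional algebra [NRS].

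**Theorem D.** *The conjecture of Marks and Šťovíček is false. There is an 8-dimensional gentle algebra $A$ with two simple modules and a pseudoflat epimorphism $A\to M_4(k)$ that is not a universal localisation. There is also a homological epimorphism from a 13-dimensional gentle algebra to $M_5(k)$ that is not a universal localisation.*

Arbitrary pairs consisting of a torsion class $\mathcal T$ and a Serre subcategory of $\alpha(\mathcal T)$ correspond to wide intervals [AP]. These have recently been parametrised by closed rigid sets of complexes of injectives [Mut]. Theorem B is not a formal dual of that result: Example 6.4 gives a pair that comes from no partial silting complex.

## 2. Preliminaries

### Results used

Write $\otimes$ for $\otimes_A$, and $\eta_X:X\to B\otimes X$ for the map $x\mapsto1\otimes x$.

**(F1)** [Sch, Chapter 4], [MS, Proposition 4.1]. Over any ring, an epimorphism $A\to B$ is determined by $\operatorname{Mod}B=\{X:\eta_X\text{ is bijective}\}$. It is pseudoflat if and only if $\operatorname{Mod}B$ is closed under extensions. The universal localisation $A\to A_\Sigma$ is a pseudoflat epimorphism with $\operatorname{Mod}A_\Sigma=\bigcap_{\sigma\in\Sigma}\sigma^\perp$. For finite-dimensional $A$, the map $B\mapsto\operatorname{mod}B$ is a bijection from finite-dimensional pseudoflat epimorphisms to functorially finite wide subcategories.

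**(F2)** If $\sigma$ is partial silting, then $A_\sigma$ exists and $A\to A_\sigma$ is pseudoflat [AMV2, Proposition 3.3]. Moreover $\mathcal D_\sigma$ is a silting class [AMV1], and hence an intersection of classes $\mathcal D_\tau$ with $\tau$ finite [MS2, §6].

**(F3)** The category $\alpha(\mathcal T)$ is wide, and $\alpha(\mathcal T_{\mathcal W})=\mathcal W$ for every wide $\mathcal W$ [MS, §3 and Proposition 3.3].

**(F4)** A torsion class $\mathcal T$ is functorially finite if and only if $\mathcal T=\mathcal D_U\cap\operatorname{mod}A$ for a finite partial silting complex $U$. One can then choose $U$ silting, so that $U^\perp=0$ [AIR, §§2–3].

**(F5)** A finite complex $\sigma:P\to Q$ has the weight $\theta_\sigma=\dim\operatorname{Hom}(Q,-)-\dim\operatorname{Hom}(P,-)$. If $M$ is $\theta$-semistable, there are $\ell\ge1$ and a finite complex $\sigma$ with $\theta_\sigma=\ell\theta$ and $M\in\sigma^\perp$ [Fei], [AI, Theorem 1.5].

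**(F6)** Let $(\mathcal T,\mathcal F)$ be a torsion pair in $\operatorname{mod}A$. Its tilted heart consists of the objects $Z\in D^b(\operatorname{mod}A)$ with $H^{-1}Z\in\mathcal F$, $H^0Z\in\mathcal T$ and no other cohomology. If this heart is a length category, then $\mathcal T$ is functorially finite [KY, Theorem 6.1], [BY, §4].

### Complexes

In the rest of this section and in §3, $A$ is any ring.

Let $H(\sigma,X)=\operatorname{Hom}(\operatorname{Coker}\sigma,X)$ and $E(\sigma,X)$ be the kernel and cokernel of $\operatorname{Hom}(\sigma,X)$. A short exact sequence $0\to X'\to X\to X''\to0$ gives an exact sequence
$$0\to H(\sigma,X')\to H(\sigma,X)\to H(\sigma,X'')\to E(\sigma,X')\to E(\sigma,X)\to E(\sigma,X'')\to0.\tag{1}$$
Thus $\mathcal D_\sigma$ is closed under quotients and extensions.

For a finite complex $\tau$ there is a natural isomorphism
$$E(\tau,X)\cong L_\tau\otimes X,\qquad L_\tau=\operatorname{Coker}\operatorname{Hom}(\tau,A).\tag{2}$$
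So $E(\tau,-)$ commutes with direct sums and direct limits. Every finitely presented right module is $L_\tau$ for a finite complex $\tau$ of free modules: dualise a finite free presentation. In particular, when only $\mathcal D_\tau$ matters, a finite $\tau$ may be assumed to have free terms.

**Lemma 2.1.** *Partial silting complexes $\sigma,\sigma'$ are equivalent if and only if $\mathcal D_\sigma=\mathcal D_{\sigma'}$ and $\sigma^\perp=\sigma'^\perp$.*

*Proof.* For $Y\in D(A)$ there is an exact sequence
$$0\to E(\sigma,H^{i-1}Y)\to\operatorname{Hom}_{D(A)}(\sigma,Y[i])\to H(\sigma,H^iY)\to0.$$
Taking $Y$ to be a module proves "only if".

The sequence also shows that $\operatorname{Hom}(\sigma,Y[i])=0$ for all $i\ge1$ if and only if $H^0Y\in\mathcal D_\sigma$ and $H^iY\in\sigma^\perp$ for all $i\geq1$. If the two classes agree for $\sigma$ and $\sigma'$, this vanishing condition is therefore the same for both. It holds for $Y=\sigma'$ and for every $Y=\sigma^{(I)}$.

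Put $I=\operatorname{Hom}(\sigma,\sigma')$ and complete the canonical map to a triangle $K\to\sigma^{(I)}\to\sigma'\to K[1]$. Then $\operatorname{Hom}(\sigma,K[i])=0$ for $i\ge1$. Hence $\operatorname{Hom}(\sigma',K[1])=0$, the triangle splits, and $\sigma'\in\operatorname{Add}\sigma$. Symmetry finishes the proof. ∎

Given complexes $\sigma:P\to Q$ and $\tau:P'\to Q'$ and a map $g:P'\to Q$, we *attach $\tau$ to $\sigma$ along $g$* by forming
$$\sigma\cup_g\tau=\begin{pmatrix}\sigma&g\\0&\tau\end{pmatrix}:P\oplus P'\to Q\oplus Q'.$$
This contains $\sigma$ as a subcomplex. The snake lemma gives an exact sequence
$$H(\sigma\cup_g\tau,X)\to H(\sigma,X)\xrightarrow{\ \partial\ }E(\tau,X)\to E(\sigma\cup_g\tau,X)\to E(\sigma,X)\to0,\tag{3}$$
where $\partial(h)$ is the class of $hg$.

The following is a form of Eklof's lemma.

**Lemma 2.2.** *Let $\sigma:P\to Q$ be the union of complexes $\sigma_i:P_i\to Q_i$ $(i\ge0)$, where $\sigma_{i+1}=\sigma_i\cup_{g_i}\tau_i$. Then $\mathcal D_\sigma\subseteq\mathcal D_{\sigma_0}$. If $X$ lies in $\mathcal D_{\sigma_0}$ and in every $\mathcal D_{\tau_i}$, then $X\in\mathcal D_\sigma$ and $H(\sigma,X)\to H(\sigma_0,X)$ is surjective.*

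*Proof.* The inclusion holds because every map $P_0\to X$ extends to $P$.

Write $\tau_i:P_i'\to Q_i'$. Let $u:P\to X$, and suppose $v_i:Q_i\to X$ satisfies $v_i\sigma_i=u|_{P_i}$. Choose $w:Q_i'\to X$ with $w\tau_i=u|_{P_i'}-v_ig_i$. Then $v_{i+1}=(v_i,w)$ satisfies $v_{i+1}\sigma_{i+1}=u|_{P_{i+1}}$.

So every solution $v_0$ extends to a solution of $v\sigma=u$. This proves $X\in\mathcal D_\sigma$, and the case $u=0$ proves the surjectivity. ∎

## 3. Constructing partial silting complexes

Let $A\to B$ be a pseudoflat epimorphism with $B$ finitely presented as a right $A$-module. By (2), fix a finite complex $\rho$ of free modules with
$$E(\rho,X)\cong B\otimes X\quad\text{naturally in }X.$$
Let $\varepsilon$ denote the complex $0\to A$.

For every $B$-module $M$ we have $\operatorname{Tor}_1^A(B,M)=0$. Indeed, $B\otimes-$ leaves an exact sequence of $B$-modules $0\to M'\to B^{(I)}\to M\to0$ unchanged, and $\operatorname{Tor}_1^A(B,B^{(I)})=0$. Since $B\otimes\eta_X$ is bijective, it follows that
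$$\eta_X\text{ surjective}\ \Longrightarrow\ B\otimes\ker\eta_X=0.\tag{4}$$

The key step is an operation that kills $B\otimes\operatorname{Coker}\sigma$ while keeping $B\otimes\sigma$ split injective.

**Lemma 3.1.** *Let $\sigma:P\to Q$ be a complex of free modules with $\operatorname{Mod}B\subseteq\mathcal D_\sigma$. Then $B\otimes\sigma$ is split injective. Put $C=\operatorname{Coker}\sigma\oplus P$. There is a complex of free modules*
$$\sigma^+=\big(\sigma\oplus(0\to P)\big)\cup_g\rho^{(J)},$$
*finite if $\sigma$ is finite, with the following properties.*

- *(a) $\mathcal D_{\sigma^+}=\{X\in\mathcal D_\sigma:\operatorname{Hom}(C,\eta_X)\text{ is surjective}\}$. In particular, $\operatorname{Mod}B\subseteq\mathcal D_{\sigma^+}$.*
- *(b) The map $B\otimes\operatorname{Coker}\sigma\to B\otimes\operatorname{Coker}\sigma^+$ is zero.*

*Proof.* As $B\otimes P\in\mathcal D_\sigma$, the map $\eta_P$ factors through $\sigma$. This gives a retraction of $B\otimes\sigma$. Hence $B\otimes C\cong B\otimes Q$ is a free $B$-module. Choose a basis $(c_j)_{j\in J}$, finite if $\sigma$ is finite.

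The complex $\sigma'=\sigma\oplus(0\to P)$ has cokernel $C$, and $\mathcal D_{\sigma'}=\mathcal D_\sigma$. Represent $c_j\in B\otimes C=E(\rho,C)$ by a map from the source of $\rho$ to $C$, and lift it to a map $g_j$ with target $Q\oplus P$. Put $g=(g_j)_{j\in J}$ and $\sigma^+=\sigma'\cup_g\rho^{(J)}$.

By naturality, the connecting map in (3) is
$$\partial:\operatorname{Hom}(C,X)\to(B\otimes X)^J,\qquad h\mapsto\big((B\otimes h)(c_j)\big)_j.$$
The basis identifies $(B\otimes X)^J$ with $\operatorname{Hom}_B(B\otimes C,B\otimes X)=\operatorname{Hom}_A(C,B\otimes X)$. Under this identification, $\partial=\operatorname{Hom}(C,\eta_X)$. Now (3) gives (a).

If $M$ is a $B$-module, then $\partial$ is bijective for $X=M$. So $H(\sigma^+,M)\to H(\sigma',M)$ is zero, and hence so is $H(\sigma^+,M)\to H(\sigma,M)$. Taking $M=B\otimes\operatorname{Coker}\sigma^+$ gives (b). ∎

We combine this operation with a small object argument, as used in [ET, MS2]. For a class $\mathcal D\subseteq\operatorname{Mod}A$, consider the condition

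$$\operatorname{Mod}B\subseteq\mathcal D,\text{ and for each }X\in\mathcal D\text{ the map }\eta_X\text{ is surjective with kernel in }\mathcal D.\tag{$*$}$$

**Proposition 3.2.** *Let $\Omega$ be a set of finite complexes such that $\mathcal D=\bigcap_{\tau\in\Omega}\mathcal D_\tau$ satisfies $(*)$. Then there is a partial silting complex $\sigma$ with $\mathcal D_\sigma=\mathcal D$ and $\sigma^\perp=\operatorname{Mod}B$.*

*Proof.* We may assume that all $\tau\in\Omega$ have free terms. Put $\sigma_0=\varepsilon\oplus\bigoplus_{\tau\in\Omega}\tau$, so that $\mathcal D_{\sigma_0}=\mathcal D$.

Suppose $\sigma_i:P_i\to Q_i$ is constructed, with free terms and $\operatorname{Mod}B\subseteq\mathcal D_{\sigma_i}$. For each $\tau\in\Omega$ and each map $g$ from the source of $\tau$ to $Q_i$, attach one copy of $\tau$ along $g$. Call the result $\tilde\sigma_i$. By (3), $\operatorname{Mod}B\subseteq\mathcal D_{\tilde\sigma_i}$. Set $\sigma_{i+1}=(\tilde\sigma_i)^+$.

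Let $\sigma=\bigcup_i\sigma_i$. Write $C_i=\operatorname{Coker}\sigma_i$ and $C=\operatorname{Coker}\sigma=\varinjlim C_i$.

*Step 1: $C\in\mathcal D$.* Let $\tau\in\Omega$. Each element of $E(\tau,C_i)$ is represented by a map $g$ into $Q_i$. After $\tau$ is attached along $g$, the induced map into the new cokernel factors through $\tau$. So $E(\tau,C_i)\to E(\tau,C_{i+1})$ is zero, and $E(\tau,C)=\varinjlim E(\tau,C_i)=0$.

*Step 2: $B\otimes C=0$ and $\operatorname{Mod}B\subseteq\sigma^\perp$.* By Lemma 3.1(b), all maps $B\otimes C_i\to B\otimes C_{i+1}$ vanish. So $B\otimes C=0$, and $B\otimes\sigma$ is surjective. It is also injective, being the direct limit of the injective maps $B\otimes\sigma_i$. Hence $\operatorname{Hom}_A(\sigma,M)=\operatorname{Hom}_B(B\otimes\sigma,M)$ is bijective for every $B$-module $M$.

*Step 3: $\mathcal D_\sigma=\mathcal D$.* Lemma 2.2 gives $\mathcal D_\sigma\subseteq\mathcal D$. Conversely, let $X\in\mathcal D$. By $(*)$ and (4), there is an exact sequence
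$$0\to K\to X\to B\otimes X\to0,\qquad K\in\mathcal D\cap\mathcal D_\rho.$$
Every complex attached in the construction is a direct sum of members of $\Omega$, a direct sum of copies of $\rho$, or of the form $0\to P$. So Lemma 2.2 applies to $K$. It shows that $K\in\mathcal D_\sigma$ and that the composite
$$\operatorname{Hom}(C,K)\to H(\sigma_0,K)\to H(\varepsilon,K)=K\tag{5}$$
is surjective. By Step 2, $B\otimes X\in\mathcal D_\sigma$. Hence $X\in\mathcal D_\sigma$.

*Step 4: $\sigma^\perp\subseteq\operatorname{Mod}B$.* Let $X\in\sigma^\perp\subseteq\mathcal D$, and take $K$ as in Step 3. Then $\operatorname{Hom}(C,K)\subseteq\operatorname{Hom}(C,X)=0$. By (5), $K=0$, so $\eta_X$ is bijective.

Finally, $\mathcal D$ is closed under direct sums. Steps 1 and 3 therefore show that $\sigma$ is partial silting. ∎

**Proof of Theorem A.** Take $\Omega=\{\varepsilon^+\}$. By Lemma 3.1(a),
$$\mathcal D=\mathcal D_{\varepsilon^+}=\{X:\eta_X\text{ is surjective}\}.$$
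This class contains $\operatorname{Mod}B$ and every module $K$ with $B\otimes K=0$. By (4), it satisfies $(*)$.

Run the preceding construction, but with $\tilde\sigma_i=\sigma_i$. Then every $\sigma_i$ is finite, so $\sigma$ has countably generated free terms. Steps 2–4 are unchanged. The conclusion of Step 1 follows from $B\otimes C=0$. ∎

*Remark.* Let $B=A/I$, where $I$ is an idempotent ideal that is finitely generated as a right ideal. Then $\mathcal D=\operatorname{Mod}A$, and $\operatorname{Coker}\sigma$ is a countably generated projective module with trace $I$. So Theorem A extends Whitehead's theorem [Wh], which suggested the iteration above.

## 4. Proof of Theorem B

From now on $A$ is a finite-dimensional algebra. For a torsion pair $(\mathcal T,\mathcal F)$ in $\operatorname{mod}A$, put
$$\widehat{\mathcal T}=\{X\in\operatorname{Mod}A:\operatorname{Hom}(X,\mathcal F)=0\}.$$
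Then $\widehat{\mathcal T}\cap\operatorname{mod}A=\mathcal T$.

By (2) and $k$-duality, the classes $\mathcal D_\tau$ with $\tau$ finite are exactly the classes $\{X:\operatorname{Hom}(X,N)=0\}$ with $N\in\operatorname{mod}A$. Hence
$$\widehat{\mathcal T}=\bigcap\{\mathcal D_\tau:\tau\text{ finite},\ \mathcal T\subseteq\mathcal D_\tau\}.\tag{6}$$

If $\sigma$ is partial silting and $\mathcal T=\mathcal D_\sigma\cap\operatorname{mod}A$, then
$$\mathcal D_\sigma=\widehat{\mathcal T}.\tag{7}$$
The inclusion $\supseteq$ follows from (F2) and (6). For the other inclusion, the image of a map from $X\in\mathcal D_\sigma$ to $N\in\mathcal F$ lies in $\mathcal T\cap\mathcal F=0$.

**Lemma 4.1.** *Let $A\to B$ be a finite-dimensional pseudoflat epimorphism, let $\mathcal W=\operatorname{mod}B$, and let $\mathcal T$ be a torsion class in $\operatorname{mod}A$. The following are equivalent.*

- *(i) $\mathcal W$ is a Serre subcategory of $\alpha(\mathcal T)$.*
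- *(ii) $\mathcal W\subseteq\mathcal T$, and $\eta_X$ is surjective with kernel in $\mathcal T$ for all $X\in\mathcal T$.*
- *(iii) $\widehat{\mathcal T}$ satisfies $(*)$.*

*Proof.* (i)⇒(ii). Let $X\in\mathcal T$ and $Y=\operatorname{im}\eta_X$. Then $Y\in\mathcal T$ is a submodule of $B\otimes X\in\mathcal W\subseteq\alpha(\mathcal T)$. The definition of $\alpha$ gives $Y\in\alpha(\mathcal T)$, and hence $Y\in\mathcal W$. Thus $Y$ is a $B$-submodule containing $1\otimes X$, so $Y=B\otimes X$. The kernel of $\eta_X$ lies in $\mathcal T$ because $B\otimes X\in\alpha(\mathcal T)$.

(ii)⇒(i). A map $g:X\to M$ with $X\in\mathcal T$ and $M\in\mathcal W$ factors as $g'\eta_X$, with $g'$ a morphism in $\mathcal W$. So $\ker g$ is an extension of $\ker g'\in\mathcal W$ by $\ker\eta_X\in\mathcal T$. This proves $\mathcal W\subseteq\alpha(\mathcal T)$. Also $\operatorname{im}g=\operatorname{im}g'\in\mathcal W$. Hence the wide subcategory $\mathcal W$ is closed under subobjects in $\alpha(\mathcal T)$, and so is Serre.

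(ii)⇒(iii). Since $B\in\mathcal T$, we have $\operatorname{Mod}B\subseteq\widehat{\mathcal T}$. Let $\tau:P\to Q$ be a finite complex of free modules with $\mathcal T\subseteq\mathcal D_\tau$. By (6), Lemma 3.1 applies to $\tau$.

For $X\in\mathcal T$, the map $\eta_X$ is surjective and $E(\tau,\ker\eta_X)=0$. So $\operatorname{Hom}(\operatorname{Coker}\tau\oplus P,\eta_X)$ is surjective by (1). Lemma 3.1(a) gives $\mathcal T\subseteq\mathcal D_{\tau^+}$. As $\tau^+$ is finite, (6) gives $\widehat{\mathcal T}\subseteq\mathcal D_{\tau^+}$.

Now let $X\in\widehat{\mathcal T}$. By Lemma 3.1(a), $H(\tau,\eta_X)$ is surjective for each such $\tau$. Taking $\tau=\varepsilon$ shows that $\eta_X$ is surjective. For general $\tau$, the exact sequence
$$H(\tau,X)\twoheadrightarrow H(\tau,B\otimes X)\to E(\tau,\ker\eta_X)\to E(\tau,X)=0$$
shows that $\ker\eta_X\in\mathcal D_\tau$. By (6), $\ker\eta_X\in\widehat{\mathcal T}$.

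(iii)⇒(ii). Restrict to finite-dimensional modules. ∎

**Proof of Theorem B.** *The assignment is well defined.* Let $\sigma$ be partial silting with $B=A_\sigma$ finite-dimensional. By (F1), $\mathcal W=\operatorname{mod}B$ is functorially finite.

Let $X\in\mathcal D_\sigma$, and let $K$ be the trace of $\operatorname{Coker}\sigma$ in $X$. Then $K\in\mathcal D_\sigma$ and $H(\sigma,K)=H(\sigma,X)$. By (1), $X/K\in\sigma^\perp=\operatorname{Mod}B$. Moreover $\operatorname{Hom}(K,\sigma^\perp)=0$. So $X\to X/K$ is the universal map to a $B$-module, and is isomorphic to $\eta_X$.

Thus $\mathcal D_\sigma$ satisfies $(*)$. By (7) and Lemma 4.1, $\mathcal W$ is a Serre subcategory of $\alpha(\mathcal T)$.

*Injectivity.* The pair $(\mathcal T,\mathcal W)$ determines $\mathcal D_\sigma$ by (7), and $\sigma^\perp$ by (F1). Apply Lemma 2.1.

*Surjectivity.* Given a pair $(\mathcal T,\mathcal W)$, the category $\mathcal W$ is wide by (F3). So $\mathcal W=\operatorname{mod}B$ as in (F1). By Lemma 4.1 and (6), Proposition 3.2 applies to $\mathcal D=\widehat{\mathcal T}$ and yields the required complex.

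*Finite complexes.* If $\sigma$ is finite, then $\mathcal T$ is functorially finite by (F4). Conversely, let $\mathcal T$ be functorially finite, and choose a silting complex $U$ as in (F4). By (7), $\mathcal D_U=\mathcal D_\sigma$. So $U\oplus\sigma$ is partial silting, and is equivalent to $U$ by Lemma 2.1. Hence $\sigma\in\operatorname{Add}U$.

Since $U$ is compact, $\operatorname{Add}U$ is equivalent to the category of projective modules over the finite-dimensional algebra $\operatorname{End}(U)$. Therefore $\sigma$ is a direct sum of copies of indecomposable summands of $U$. It is equivalent to the finite direct sum of the distinct summands that occur. ∎

**Proof of the Corollary.** The bijections (2)↔(3) and (3)↔(4) are (F3) and (F1). The sets (4) and (5) coincide by Theorem A and (F2).

Let $\mathcal W$ be as in (3). By (F3), $(\mathcal T_{\mathcal W},\mathcal W)$ is one of the pairs in Theorem B. Every other pair $(\mathcal T,\mathcal W)$ has $\mathcal T\supseteq\mathcal T_{\mathcal W}$. By (7), the reduced complexes therefore correspond exactly to the pairs $(\mathcal T_{\mathcal W},\mathcal W)$. This gives (1)↔(3). ∎

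## 5. Universal localisations and stability

Let $\sigma$ be finite, and let $Y$ be a submodule of a finite-dimensional module in $\sigma^\perp$. Then $H(\sigma,Y)=0$, so
$$\theta_\sigma(Y)=-\dim E(\sigma,Y)\le0,\quad\text{with equality if and only if }Y\in\sigma^\perp.\tag{8}$$

**Lemma 5.1.** *For every universal localisation $A_\Sigma$, there is a weight $\theta$ for which all finite-dimensional simple $A_\Sigma$-modules are $\theta$-stable.*

*Proof.* Choose $\sigma_1,\dots,\sigma_m\in\Sigma$ whose weights span the same $\mathbb Q$-space as all the $\theta_\sigma$ with $\sigma\in\Sigma$. Put $\theta=\sum_i\theta_{\sigma_i}$.

Let $S$ be a finite-dimensional simple $A_\Sigma$-module, and $Y\subseteq S$ an $A$-submodule. By (8), $\theta(S)=0$ and $\theta(Y)\le0$. If $\theta(Y)=0$, then each $\theta_{\sigma_i}(Y)=0$, so $\theta_\sigma(Y)=0$ for all $\sigma\in\Sigma$. By (8), $Y$ is then an $A_\Sigma$-submodule, so $Y=0$ or $Y=S$. ∎

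For $S\in\operatorname{mod}A$, let $\Sigma_S$ be the set of finite complexes $\sigma$, up to isomorphism, with $S\in\sigma^\perp$.

**Proposition 5.2.** *Let $S_1,\dots,S_r$ be pairwise non-isomorphic $\theta$-stable modules. Put $S=\bigoplus_iS_i$ and $R=A_{\Sigma_S}$. Then $R/\operatorname{rad}R$ is finite-dimensional, the simple $R$-modules are exactly the $S_i$, and $\operatorname{rad}R$ is finitely generated as a left ideal.*

*Proof.* Each $S_i$ is an $R$-module. By (F5), some $\sigma\in\Sigma_S$ has weight $\ell\theta$ with $\ell\geq1$. So every $R$-submodule $Y\subseteq S_i$ satisfies $\theta(Y)=0$. By stability, $S_i$ is simple over $R$.

Let $J=\operatorname{ann}_RS$. Then $R/J$ is a finite-dimensional semisimple algebra with simple modules $S_1,\dots,S_r$, and $\operatorname{rad}R\subseteq J$. We prove the reverse inclusion by Cramer's rule for universal localisations (cf. [Sch, Chapter 4]).

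Write $\bar\varphi=R\otimes\varphi$, and view elements of $R$ as endomorphisms of ${}_RR$. We claim that every element has the form
$$x=\bar u\,\bar\sigma^{-1}\bar v,\qquad(\sigma:P\to Q)\in\Sigma_S,\quad v:A\to Q,\quad u:P\to A.$$
Such elements include the image of $A$ and the matrix entries of the adjoined inverses, so they generate $R$. They are closed under sums, by using $\sigma\oplus\sigma'$. They are closed under products, because $\Sigma_S$ is closed under block triangular matrices and
$$\bar u\bar\sigma^{-1}\bar v\,\bar u'\bar\sigma'^{-1}\bar v'=\begin{pmatrix}\bar u&0\end{pmatrix}\begin{pmatrix}\bar\sigma&-\bar v\bar u'\\0&\bar\sigma'\end{pmatrix}^{-1}\begin{pmatrix}0\\\bar v'\end{pmatrix}.$$
This proves the claim.

Let $x\in1+J$ be written in this form, and put
$$\tau=\begin{pmatrix}\sigma&v\\u&0\end{pmatrix}:P\oplus A\to Q\oplus A.$$
Row and column operations give $\bar\tau\cong\bar\sigma\oplus(-x)$. Since $x$ acts as the identity on $S$, we get $\tau\in\Sigma_S$. So $\bar\tau$ is invertible, and $x$ is a unit. Hence $J=\operatorname{rad}R$.

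Finally, $R/J$ is finitely presented over $A$. Therefore $R/J\cong R\otimes_A(R/J)$ is finitely presented over $R$, and $J$ is a finitely generated left ideal. ∎

**Theorem 5.3.** *Taking simple modules gives a bijection between universal localisations $R$ of $A$ with $\dim_kR/\operatorname{rad}R<\infty$ and finite sets of isomorphism classes of $A$-modules that are stable for a common weight.*

*Proof.* The map is well defined by Lemma 5.1, and surjective by Proposition 5.2.

Let $R=A_\Sigma$ be such a localisation, and let $S$ be the sum of its simple modules. Then $\Sigma\subseteq\Sigma_S$. For $\sigma\in\Sigma_S$, the map $(R/\operatorname{rad}R)\otimes\sigma$ is invertible, so $R\otimes\sigma$ is invertible by Nakayama's lemma. Thus $R=A_{\Sigma_S}$, which proves injectivity. ∎

**Proof of Theorem C(1).** The implication (b)⇒(a) is trivial.

(a)⇒(b). The algebra $B=A_\Sigma$ is the direct limit of the algebras $A_{\Sigma'}$ over the finite subsets $\Sigma'\subseteq\Sigma$. Since $A$ and $B$ are finitely presented $k$-algebras, there is a homomorphism $B\to A_{\Sigma'}$ under $A$ for some finite $\Sigma'$. It is inverse to the canonical map $A_{\Sigma'}\to B$, because the maps from $A$ to both rings are epimorphisms. Take $\sigma$ to be the direct sum of the members of $\Sigma'$.

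(a)⇒(d). Let $B=A_\Sigma$. Each $\theta_\sigma$ with $\sigma\in\Sigma$ vanishes on $\mathcal W$, and hence on $Y$. By (8), $Y\in\mathcal W$.

(d)⇒(c). Let $V$ be the quotient of $K_0(\operatorname{mod}A)\otimes_{\mathbb Z}\mathbb Q$ by the span of the classes of objects of $\mathcal W$. The nonzero proper $A$-submodules of the simple $B$-modules give a finite subset of $V$.

Suppose that a nontrivial combination $\sum n_j[Y_j]$ of these classes, with non-negative integer coefficients, is zero in $V$. Then $\bigoplus Y_j^{n_j}\in\mathcal W$ by (d). So some $Y_j$ lies in $\mathcal W$, contradicting simplicity.

By Gordan's theorem of the alternative, some rational linear form on $V$ is strictly negative on this finite subset. A positive multiple of it is the required weight.

(c)⇒(a). Apply Proposition 5.2 to the simple $B$-modules, obtaining $S$, $R$ and $J=\operatorname{rad}R$. Every object of $\mathcal W$ is filtered by the $S_i$, so $\mathcal W\subseteq\operatorname{Mod}R$ by (F1). Conversely, every finite-dimensional $R$-module is filtered by the $S_i$, and so lies in $\mathcal W$.

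Each $J^n$ is a finitely generated left ideal. Hence each $R/J^n$ is finite-dimensional and lies in $\mathcal W$.

Let $m$ be the Loewy length of $B$. Every object of $\mathcal W$ has a filtration of length $m$ in $\mathcal W$ with factors in $\operatorname{add}S$, and so is annihilated by $J^m$. Applied to $R/J^{m+1}$, this gives $J^m=J^{m+1}$. By Nakayama's lemma, $J^m=0$.

Thus $R$ is finite-dimensional and $\operatorname{mod}R=\mathcal W$. By (F1), $R=B$. ∎

**Proof of Theorem C(2).** Let $B=A_\sigma$ with $\sigma$ finite and partial silting, and put $\theta=\theta_\sigma$. By (8), $\mathcal W\subseteq\mathcal W_\theta$. Let $N\in\mathcal W_\theta$, and let $K$ be the trace of $\operatorname{Coker}\sigma$ in $N$. Then $K\in\mathcal D_\sigma$, so
$$\dim H(\sigma,N)=\dim H(\sigma,K)=\theta(K)\le0.$$
Together with $\theta(N)=0$, this gives $N\in\sigma^\perp$. Hence $\mathcal W=\mathcal W_\theta$.

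Conversely, suppose $\mathcal W=\mathcal W_\theta$. We extend the finite-length argument of Bridgeland [Br] and Asai [As]. Consider the torsion pair (see [AI, §2.2])
$$\mathcal T=\{X:\theta\ge0\text{ on all quotients of }X\},\qquad\mathcal F=\{X:\theta<0\text{ on all nonzero submodules of }X\}.$$
Let $\mathcal H$ be its tilted heart. For $Z\in\mathcal H$, the integer $\theta(Z)=\theta(H^0Z)-\theta(H^{-1}Z)$ is non-negative, and it vanishes exactly when $Z\in\mathcal W$. So $\mathcal W$ is a Serre subcategory of $\mathcal H$. Its short exact sequences in $\mathcal H$ and in $\operatorname{mod}A$ agree, since both are given by triangles.

Let $S$ be the sum of the simple $B$-modules, and fix $Z\in\mathcal H$. If $M\in\mathcal W$ is a subobject of $Z$, then $\dim\operatorname{Hom}(S,M)\le\dim\operatorname{Hom}(S,Z)$. This bounds the socle of the $B$-module $M$. Since $B$ is finite-dimensional, it also bounds the length of $M$. Dually, the quotients of $Z$ lying in $\mathcal W$ have bounded length.

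Now let $(Z_i)$ be a monotone chain of subobjects of $Z$. The integers $\theta(Z_i)\in[0,\theta(Z)]$ are monotone, hence constant for $i\ge n$, say. If the chain ascends, the $Z_i/Z_n$ are subobjects of $Z/Z_n$ lying in $\mathcal W$. If it descends, the $Z_n/Z_i$ are quotients of $Z_n$ lying in $\mathcal W$. In both cases the chain stabilises. So $\mathcal H$ is a length category, and $\mathcal T$ is functorially finite by (F6).

Finally, let $g:X\to M$ with $X\in\mathcal T$ and $M\in\mathcal W$. Then $\theta(\operatorname{im}g)=0$, so $\operatorname{im}g\in\mathcal W$. For every submodule $K'\subseteq\ker g$ we have $\theta(\ker g/K')=\theta(X/K')\ge0$, so $\ker g\in\mathcal T$. Thus $\mathcal W$ is a Serre subcategory of $\alpha(\mathcal T)$. Theorem B now provides a finite partial silting complex $\sigma$ with $A_\sigma=B$. ∎

## 6. Counterexamples and sharpness

Paths are composed from right to left. Suppose $X\in\operatorname{mod}A$ has $\operatorname{End}_A(X)=k$ and $\operatorname{Ext}_A^1(X,X)=0$. Then $\operatorname{add}X$ is a functorially finite wide subcategory. Its pseudoflat epimorphism is the structure map $A\to\operatorname{End}_k(X)$.

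The first two examples prove Theorem D.

**Example 6.1.** Let $A$ be given by the quiver with arrows $a,b:1\to2$ and $c:2\to1$, with relations
$$cb=0,\qquad ac=0.$$
It is gentle, with basis $e_1,e_2,a,b,c,ca,bc,bca$. The module $X=Ae_1/Ab$ has basis $x_1,\dots,x_4$, and the nonzero actions of arrows are
$$x_1\xrightarrow{a}x_2\xrightarrow{c}x_3\xrightarrow{b}x_4.$$
Its projective resolution begins
$$Ae_1\xrightarrow{\cdot c}Ae_2\xrightarrow{\cdot b}Ae_1\to X\to0.$$
Applying $\operatorname{Hom}(-,X)$ gives
$$\langle x_1,x_3\rangle\xrightarrow{b}\langle x_2,x_4\rangle\xrightarrow{c}\langle x_1,x_3\rangle.$$
Here $\ker b=kx_1$ and $\ker c=kx_4=\operatorname{im}b$. So $\operatorname{End}(X)=k$ and $\operatorname{Ext}^1(X,X)=0$. We obtain a pseudoflat epimorphism $A\to M_4(k)$.

The submodule $Y=\langle x_3,x_4\rangle$ has dimension vector $(1,1)$, which is half that of $X$. By (8), every finite complex $\sigma$ with $X\in\sigma^\perp$ also has $Y\in\sigma^\perp$. If $A\to M_4(k)$ were a universal localisation, then $Y$ would be a two-dimensional $M_4(k)$-module. This is impossible.

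No counterexample has fewer simple modules. Over an algebra with one simple module, that module is the only brick, so the only wide subcategories are $0$ and $\operatorname{mod}A$.

**Example 6.2.** Take arrows $a,b:1\to2$, $c:2\to3$ and $d:3\to1$, with relations $cb=0$ and $ad=0$. This gentle algebra has dimension $13$. The module $X=Ae_1/Ab$ is
$$x_1\xrightarrow{a}x_2\xrightarrow{c}x_3\xrightarrow{d}x_4\xrightarrow{b}x_5,$$
with projective resolution
$$0\to Ae_3\xrightarrow{\cdot c}Ae_2\xrightarrow{\cdot b}Ae_1\to X\to0.$$
Applying $\operatorname{Hom}(-,X)$ gives
$$\langle x_1,x_4\rangle\xrightarrow{b}\langle x_2,x_5\rangle\xrightarrow{c}\langle x_3\rangle,$$
with cohomology $k,0,0$. So $\operatorname{End}(X)=k$ and $\operatorname{Ext}^i(X,X)=0$ for all $i>0$.

Put $B=\operatorname{End}_k(X)=M_5(k)$. Both $B$ and its $k$-dual $B^*$ are sums of copies of $X$ as left $A$-modules. Hence $\operatorname{Tor}_i^A(B,B)^*\cong\operatorname{Ext}_A^i(B,B^*)=0$ for all $i>0$, that is, $A\to B$ is a homological epimorphism.

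The submodule $\langle x_4,x_5\rangle$ and the quotient $X/\langle x_3,x_4,x_5\rangle$ both have dimension vector $(1,1,0)$. A weight making $X$ stable would be negative on the first and positive on the second. So there is no such weight, and $A\to B$ is not a universal localisation by Theorem C. ∎

**Example 6.3 (the two parts of Theorem C differ).** Take arrows $a_1,a_2:1\to2$ and $b_1,b_2:2\to3$, with relations $b_1a_2=0$ and $b_2a_1=0$. Let $M_i$ have dimension vector $(1,1,1)$, with $a_i,b_i$ acting as $1$ and the other arrows as $0$.

We have $\operatorname{End}(M_1)=k$. The syzygy of $M_1$ is $Aa_2$. Since $b_1a_2=0$ and $b_1$ is injective on $e_2M_1$, we get $\operatorname{Hom}(Aa_2,M_1)=0$. Hence $\operatorname{Ext}^1(M_1,M_1)=0$.

The module $M_1$ is stable for the weight $(1,0,-1)$, so $\operatorname{add}M_1$ comes from a universal localisation. However, the submodules of $M_1$ and of $M_2$ have the same dimension vectors. So every $\mathcal W_\theta$ containing $M_1$ contains $M_2$. By Theorem C(2), this universal localisation is not the localisation at any finite partial silting complex.

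**Example 6.4 (functorial finiteness cannot be dropped).** Let $A$ be the path algebra of the quiver with three arrows $1\to2$. Take non-isomorphic indecomposables $M',M''$ of dimension vector $(1,1)$. They are Hom-orthogonal bricks, and the Euler form gives $\dim\operatorname{Ext}^1(M'',M')=1$. A non-split extension $M$ of them is a brick that is not stable for any weight.

The modules filtered by $M$ form a wide subcategory $\mathcal W$ with simple object $M$. Every pseudoflat epimorphism from $A$ is a universal localisation [KS, Theorem 6.1]. By Lemma 5.1, none has $\mathcal W$ as its category of finite-dimensional modules. In particular, $(\mathcal T_{\mathcal W},\mathcal W)$ comes from no partial silting complex, even if $A_\sigma$ is allowed to be infinite-dimensional.

## References

- [AI] S. Asai, O. Iyama, *Semistable torsion classes and canonical decompositions in Grothendieck groups*, arXiv:2112.14908.
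- [AIR] T. Adachi, O. Iyama, I. Reiten, *τ-tilting theory*, Compos. Math. 150 (2014).
- [AMV1] L. Angeleri Hügel, F. Marks, J. Vitória, *Silting modules*, Int. Math. Res. Not. (2016).
- [AMV2] L. Angeleri Hügel, F. Marks, J. Vitória, *Silting modules and ring epimorphisms*, Adv. Math. 303 (2016).
- [AMV3] L. Angeleri Hügel, F. Marks, J. Vitória, *A characterisation of τ-tilting finite algebras*, arXiv:1801.04312.
- [AP] S. Asai, C. Pfeifer, *Wide subcategories and lattices of torsion classes*, arXiv:1905.01148.
- [As] S. Asai, *The wall-chamber structures of the real Grothendieck groups*, Adv. Math. 381 (2021).
- [BH] A. B. Buan, E. J. Hanson, *τ-perpendicular wide subcategories*, Nagoya Math. J. 252 (2023).
- [Br] T. Bridgeland, *Scattering diagrams, Hall algebras and stability conditions*, Algebr. Geom. 4 (2017).
- [BST] T. Brüstle, D. Smith, H. Treffinger, *Wall and chamber structure for finite-dimensional algebras*, Adv. Math. 354 (2019).
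- [BY] T. Brüstle, D. Yang, *Ordered exchange graphs*, in Advances in Representation Theory of Algebras, EMS (2013).
- [ET] P. Eklof, J. Trlifaj, *How to make Ext vanish*, Bull. London Math. Soc. 33 (2001).
- [Fei] J. Fei, *Tropical F-polynomials & general presentations*, J. London Math. Soc. 107 (2023).
- [Ki] A. King, *Moduli of representations of finite dimensional algebras*, Quart. J. Math. 45 (1994).
- [KS] H. Krause, J. Šťovíček, *The telescope conjecture for hereditary rings via Ext-orthogonal pairs*, Adv. Math. 225 (2010).
- [KY] S. Koenig, D. Yang, *Silting objects, simple-minded collections, t-structures and co-t-structures for finite-dimensional algebras*, Doc. Math. 19 (2014).
- [MS] F. Marks, J. Šťovíček, *Torsion classes, wide subcategories and localisations*, Bull. London Math. Soc. 49 (2017), arXiv:1503.04639.
- [MS2] F. Marks, J. Šťovíček, *Universal localisations via silting*, Proc. Roy. Soc. Edinburgh Sect. A 149 (2019), arXiv:1605.04222.
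- [Mut] *Mutation of torsion pairs for finite-dimensional algebras*, arXiv:2602.15798.
- [NI] A. Nasr-Isfahani, *Semibricks and brick-finite algebras*, arXiv:2511.12198.
- [NRS] A. Neeman, A. Ranicki, A. Schofield, *Representations of algebras as universal localizations*, Math. Proc. Cambridge Philos. Soc. 136 (2004).
- [Sch] A. Schofield, *Representations of Rings over Skew Fields*, LMS Lecture Note Series 92 (1985).
- [Wh] J. M. Whitehead, *Projective modules and their trace ideals*, Comm. Algebra 8 (1980).
- [Y] T. Yurikusa, *Wide subcategories are semistable*, Doc. Math. 23 (2018).
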